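\documentclass[a4paper,12pt,tightenlines,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Tunable zero of the quantum noise using a back-action-free optical spring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barinov and Khalili [arXiv:2503.10332] showed that the double-pass two-polarization interferometer can work as a speed meter and as an optical spring at once, which adds a tunable minimum to its quantum noise. This minimum can be deepened only at the expense of the high-frequency sensitivity, and the spring is unstable. Here we remove both drawbacks by replacing the polarization circulator with another passive, frequency-independent network. The new spring is stable, and a fixed homodyne readout contains no back action noise at any frequency. In the lossless case, the minimum can be made arbitrarily deep and becomes an exact zero at the stability boundary. With the same power and squeezing, the noise lies below that of the best broadband tuning of Barinov and Khalili at every frequency. The back action cancellation stays exact when the spring is retuned in real time. We find a closed-form control law that also removes the input shot noise along a prescribed ``chirp'' signal, with no adiabatic approximation. Exact formulas for the detection and internal losses are given.
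\end{abstract}

\maketitle

\section{Introduction}

The quantum noise of laser gravitational-wave (GW) detectors consists of the shot noise and the radiation pressure back action, and their trade-off defines the Standard Quantum Limit (SQL), see the reviews \cite{DaKh,DaKhMi}. One way to overcome it is to correlate the two noises. The benchmark of this approach is the squeezed-variational interferometer \cite{KLMTV}, which evades the back action completely but needs two long filter cavities. The speed meter \cite{BrKh90} achieves a part of this gain without filters. Its double-pass version \cite{Dan18} uses the two polarizations of an ordinary interferometer, and its speed response was recently observed in a table-top experiment \cite{Nishino}.

Another way is to make the test mass resonant by means of an optical spring. The spring can be created by detuning the interferometer \cite{BrKh99,BuCh02} or by a phase shift between two passes of the light \cite{Kh24}. It can be stabilized by a second carrier \cite{Rehbein}, and its radiation pressure noise can be reduced by feedback \cite{Korth}. Intracavity parametric amplifiers extend the possibilities further \cite{KoKhSch,Suzuki,Vermeulen}; in this paper, we use passive optics only.

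In Ref.\,\cite{BaKh}, the double-pass speed meter and the double-pass spring were combined. The resulting noise has a flat low-frequency part and a minimum whose position is controlled from the dark port. For the parameters considered there, the minimum is 4 to 8 times below the SQL in spectral density. It was suggested, without a time-domain calculation, that it could follow a ``chirp'' signal. Such tracking goes back to Ref.\,\cite{Meers}. It was analyzed in the time domain for a detector limited by shot and displacement noises in Ref.\,\cite{Simakov}, and demonstrated with a detuned-cavity spring in Ref.\,\cite{Aronson}.

Here we keep the resources of Ref.\,\cite{BaKh}: a resonance-tuned interferometer supporting two polarizations, one carrier, frequency-independent squeezing, and one homodyne detector with a fixed angle. We change only the passive block at the dark port. We show that this suffices to obtain a spring whose noise vanishes at a tunable frequency, and we solve the tracking problem for this spring exactly.

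Our construction draws on several earlier ideas. The second polarization was proposed as a filter cavity in Ref.\,\cite{Schnabel}, and filters coupled directly to the interferometer were studied in Ref.\,\cite{Wang}. Cancellation of the back action by an auxiliary mode, and its description by a closed set of commuting variables, are due to Tsang and Caves \cite{TsCa}. Passive controllers that achieve this for a stationary mechanical oscillator were found in Ref.\,\cite{YoYa}. Tailoring a time-dependent measurement to a known waveform is the idea of Ref.\,\cite{VyZu}. To our knowledge, the tunable zero and the exact tracking law are new.

In Sec.\,\ref{sec:dp}, we fix the notation and identify the limitations of the double-pass scheme. In Sec.\,\ref{sec:spring}, we introduce the new scheme, and in Sec.\,\ref{sec:S} we calculate and optimize its stationary noise. Optical losses are considered in Sec.\,\ref{sec:loss} and tracking in Sec.\,\ref{sec:track}. Sec.\,\ref{sec:concl} contains the summary. The longer derivations are placed in the Appendices.

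\section{Quantum noise of the double-pass interferometer}\label{sec:dp}

We use the standard linearized single-mode model for each polarization \cite{BuCh03,DaKh}. The position $\hat x$ of the probe mass $m$ is measured in units of $\sqrt{\hbar/m}$, and its momentum $\hat p$ and the signal force $f$ in units of $\sqrt{\hbar m}$. Spectral densities are double-sided. In these units the free mass SQL is $\Omega^2$, and we characterize the sensitivity by
\begin{equation}
  \xi^2(\Omega)=\frac{S_{\rm sum}(\Omega)}{\Omega^2}\,,
\end{equation}
where $S_{\rm sum}$ is the spectral density of the total force-normalized quantum noise. The input quadratures $\hat a_s$ and $\hat a_c$ have the spectral densities $e^{-2r}/2$ and $e^{2r}/2$. The optical power enters through
\begin{equation}
  J=\frac{4\omega_oI_c}{mcL}\,,
\end{equation}
where $I_c$ is the total circulating power, $\omega_o$ is the carrier frequency, and $L$ is the arm length. In the notation of Ref.\,\cite{BaKh}, $J=\Theta_{\rm SM}/4$. For the estimates, we take the LIGO ${\rm A}^\#$-based values of that work:
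\begin{equation}\label{params}
  J=1.75\times10^8\,{\rm s}^{-3}\,,\qquad e^{2r}=4\,,\qquad L=4\,{\rm km}\,.
\end{equation}
All numbers below are direct evaluations of closed-form expressions.

The double-pass scheme is specified by the half-bandwidth $\gamma$, the inter-pass phase $2\psi$, and the homodyne angle $\zeta$. Its noise $\xi^2_{\rm DP}$ is given in App.\,\ref{app:dp}, where we establish three limitations.

First, let $C=\lim_{\Omega\to\infty}\xi^2/\Omega^4$ be the high-frequency shot noise coefficient. For any $\psi$, $\zeta$, $r$, and $J$,
\begin{equation}\label{tradeoff}
  \xi^2_{\rm DP}(\Omega)\ge\frac{1}{4C(\gamma^2+\Omega^2)^2}\,.
\end{equation}
Thus, at a given bandwidth, the lowest noise allowed is inversely proportional to the high-frequency noise.

Second, the noise cannot vanish at any $\Omega\ne0$, even if arbitrary input and output filter cavities are added. The same is true for the ordinary detuned interferometer. In both cases the reason is the optical damping that accompanies the spring.

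Third, the scheme is exponentially unstable whenever the spring is present, and therefore needs stabilizing feedback.

\section{The back-action-free optical spring}\label{sec:spring}

The block at the dark port has three inputs and three outputs: the two polarizations of the interferometer and the external beam. We allow it to be any $3\times3$ unitary, which may depend on time but not on frequency. It can be assembled from circulators, beamsplitters, and phase shifters \cite{Reck}.

As shown in App.\,\ref{app:net}, such a block can realize the Hamiltonian (in units of $\hbar$)
\begin{multline}\label{H}
  \hat H=\frac{\hat p^2}{2}-f\hat x
   -\hat x(\alpha\hat X_1+\beta\hat Y_1+\mu\hat X_2+\nu\hat Y_2)\\
   +\omega(\hat X_2\hat Y_1-\hat X_1\hat Y_2)-\frac{\Delta}{2}(\hat X_2^2+\hat Y_2^2)\,.
\end{multline}
Here $\hat X_j,\hat Y_j$ are the quadratures of two orthogonal polarization modes, $[\hat X_j,\hat Y_j]=i$. Only the first mode is coupled to the external beam, with the half-bandwidth $\kappa>0$. All coefficients, including $\kappa$, can be arbitrary smooth functions of time, subject to the single constraint
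\begin{equation}\label{power}
  \alpha^2+\beta^2+\mu^2+\nu^2=J\,.
\end{equation}
The core optics and the carrier stay fixed. The double-pass scheme is the particular case $\Delta=0$, $\kappa=2\omega=2\gamma$.

The equations of motion are
\begin{subequations}\label{eom}
\begin{align}
  \dot{\hat X}_1&=-\kappa\hat X_1+\omega\hat X_2-\beta\hat x+\sqrt{2\kappa}\,\hat a_c\,,\\
  \dot{\hat Y}_1&=-\kappa\hat Y_1+\omega\hat Y_2+\alpha\hat x+\sqrt{2\kappa}\,\hat a_s\,,\\
  \dot{\hat X}_2&=-\omega\hat X_1-\Delta\hat Y_2-\nu\hat x\,,\\
  \dot{\hat Y}_2&=-\omega\hat Y_1+\Delta\hat X_2+\mu\hat x\,,\\
  \ddot{\hat x}=\dot{\hat p}&=f+\alpha\hat X_1+\beta\hat Y_1+\mu\hat X_2+\nu\hat Y_2\,,
\end{align}
\end{subequations}
and the homodyne detector measures
\begin{equation}\label{out}
  \hat b_s=-\hat a_s+\sqrt{2\kappa}\,\hat Y_1\,.
\end{equation}

Take two functions $\rho(t)>0$ and $\Gamma(t)$ and set
\begin{equation}\label{cond}
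  \Delta=\rho^2\,,\quad \alpha=\rho\omega\,,\quad \mu=-\rho\Gamma-\dot\rho\,,\quad
  \nu=\frac{\Delta^2-\Gamma^2-\dot\Gamma}{2\rho}\,.
\end{equation}
Define also
\begin{equation}
  \hat q=\hat Y_2+\rho\hat x\,,\qquad
  \hat\Pi=\hat p+\rho\hat X_2-\Gamma\hat x\,,\qquad
  W=\frac{\Delta^2+\Gamma^2+\dot\Gamma}{2}\,.
\end{equation}
Differentiating $\hat q$ and $\hat\Pi$ by means of Eqs.\,\eqref{eom}, we obtain
\begin{align*}
  \dot{\hat q}&=-\omega\hat Y_1+\rho\hat p+\Delta\hat X_2+(\mu+\dot\rho)\hat x\,,\\
  \dot{\hat\Pi}&=f+(\alpha-\rho\omega)\hat X_1+\beta\hat Y_1+(\mu+\dot\rho)\hat X_2
    -\Gamma\hat p+(\nu-\rho\Delta)\hat Y_2-(\rho\nu+\dot\Gamma)\hat x\,.
\end{align*}
Equations \eqref{cond} cancel the term with $\hat X_1$. They also give $\nu-\rho\Delta=-W/\rho$ and $\rho\nu+\dot\Gamma+\Gamma^2=W$. Therefore,
\begin{subequations}\label{closed}
\begin{align}
  \dot{\hat Y}_1&=-\kappa\hat Y_1+\omega\hat q+\sqrt{2\kappa}\,\hat a_s\,,\\
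  \dot{\hat q}&=-\omega\hat Y_1+\rho\hat\Pi\,,\\
  \dot{\hat\Pi}&=f+\beta\hat Y_1-\Gamma\hat\Pi-\frac{W}{\rho}\,\hat q\,.
\end{align}
\end{subequations}
The three commuting variables $\hat Y_1,\hat q,\hat\Pi$ form a closed system that carries the signal to the detector and does not contain $\hat a_c$. Hence the output is free from the back action noise, however fast the parameters are varied.

\section{Optimization of the quantum noise}\label{sec:S}

Let the parameters be constant, with $\beta=0$, and denote $s=-i\Omega$. Equations \eqref{out} and \eqref{closed} give
\begin{equation}\label{io}
  D(s)\hat b_s=-N(s)\hat a_s+\sqrt{2\kappa}\,\alpha f\,,
\end{equation}
where
\begin{subequations}
\begin{gather}
  D(s)=(s+\kappa)R(s)+\omega^2(s+\Gamma)\,,\\
  N(s)=(s-\kappa)R(s)+\omega^2(s+\Gamma)\,,\\
  R(s)=s^2+\Gamma s+W\,.
\end{gather}
\end{subequations}
The noise and the power constraint \eqref{power} take the form
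\begin{equation}\label{xi_gen}
  \xi^2=\frac{|N(s)|^2e^{-2r}}{4\kappa\alpha^2\Omega^2}\,,\qquad
  J=\Delta\omega^2+\frac{W^2}{\Delta}\,.
\end{equation}

To create a minimum at the frequency $\Omega_0$, we require that
\begin{equation}\label{target}
  N(s)=(s-d)(s^2-\Gamma_0s+\Omega_0^2)\,,\qquad d>0\,,\quad\Gamma_0\ge0\,.
\end{equation}
Comparison of the coefficients gives
\begin{equation}\label{match}
  d=\kappa-\Gamma-\Gamma_0\,,\quad
  W+\omega^2=\kappa\Gamma+\Omega_0^2+d\Gamma_0\,,\quad
  \kappa W-\Gamma\omega^2=d\Omega_0^2\,.
\end{equation}
These equations are linear in $W$ and $\omega^2$, and $\Delta^2=2W-\Gamma^2$. For $\Gamma_0=0$, the solution is
\begin{equation}\label{design}
  W=\frac{\kappa(\Gamma^2+\Omega_0^2)}{\kappa+\Gamma}\,,\quad
  \omega^2=\frac{\Gamma(\kappa^2+\Omega_0^2)}{\kappa+\Gamma}\,,\quad
  \Delta^2=\frac{(\kappa-\Gamma)\Gamma^2+2\kappa\Omega_0^2}{\kappa+\Gamma}\,.
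\end{equation}
The remaining parameter $\Gamma$ is fixed by the power. We prove in App.\,\ref{app:exist} that there is exactly one suitable $\Gamma\in(0,\kappa)$ whenever
\begin{equation}\label{range}
  0<\Omega_0<(\sqrt2J)^{1/3}\le\kappa\,.
\end{equation}
For the values \eqref{params}, $(\sqrt2J)^{1/3}\approx2\pi\times100\,{\rm s}^{-1}$. The resulting noise is
\begin{equation}\label{main}
  \xi^2(\Omega)=\frac{e^{-2r}}{4\kappa\alpha^2}\,
    \frac{(\Omega^2-\Omega_0^2)^2(\Omega^2+d^2)}{\Omega^2}\,.
\end{equation}
It vanishes at $\Omega_0$, while $C=e^{-2r}/(4\kappa\alpha^2)$ is finite. Thus the trade-off \eqref{tradeoff} is removed. In the examples below, $\alpha^2$ is almost $0.9J$; it tends to zero at the upper end of the range \eqref{range}.

Consider now the stability. In the variables $(\hat Y_1,\hat q,\hat\Pi)$ and $(\hat X_1,\hat X_2,\hat x)$, Eqs.\,\eqref{eom} are block triangular. The characteristic polynomial of the first block is $D(s)=s^3+d_2s^2+d_1s+d_0$. Its coefficients are positive, and
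\begin{equation}
  d_2d_1-d_0=\kappa\Gamma(\kappa+\Gamma)+\Gamma W+\kappa\omega^2>0\,,
\end{equation}
so this block is stable by the Routh--Hurwitz criterion. The homogeneous part of the second block is
\begin{equation}
  \dot X_1=-\kappa X_1+\omega X_2\,,\quad
  \dot X_2=-\omega X_1+\frac{W}{\rho}x\,,\quad
  \dot x=\Gamma x-\rho X_2\,.
\end{equation}
Its characteristic polynomial is $-N(-s)=(s+d)(s^2+\Gamma_0s+\Omega_0^2)$.

The mirror is therefore bound by a real optical spring with the eigenfrequency $\Omega_0$ and the damping rate $\Gamma_0$. The exact zero corresponds to the undamped spring. Solutions with the same power exist also for small $\Gamma_0>0$ (App.\,\ref{app:exist}). They are strictly stable, and their noise $\xi^2(\Omega_0)=C\Gamma_0^2(\Omega_0^2+d^2)$ is arbitrarily small.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lllllll}
  $\Omega/2\pi$, Hz & 10 & 15.9 & 30 & 100 & 250 & 1000\\
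  \hline
  $\xi^2_{\rm DP}$ & 1.31 & 0.237 & 0.489 & 0.942 & 3.58 & 304\\
  $\xi^2$, Eq.\,\eqref{main} & 0.0071 & 0 & 0.014 & 0.311 & 2.88 & 291
\end{tabular}
\end{ruledtabular}
\caption{Lossless quantum noise of the double-pass scheme with the tuning \eqref{dp_tuning} and of the present scheme with the tuning \eqref{ex1}.}\label{tab:cmp}
\end{table}

Among the speed meters with a spring plotted in Ref.\,\cite{BaKh}, the best broadband sensitivity belongs to the tuning
\begin{equation}\label{dp_tuning}
  \gamma=2\pi\times250\,{\rm s}^{-1}\,,\qquad\psi=\pi/2-0.03\,,\qquad\cot\zeta=4J/\gamma^3
\end{equation}
(the thick solid curve in Fig.\,3 there). Its minimum is at $\Omega\approx100\,{\rm s}^{-1}$. We place the zero at the same frequency by choosing
\begin{equation}\label{ex1}
  \Omega_0=100\,{\rm s}^{-1}\,,\qquad\kappa=2400\,{\rm s}^{-1}\,,\qquad\Gamma=264\,{\rm s}^{-1}\,.
\end{equation}
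Then $\Delta=272\,{\rm s}^{-1}$, $\omega=756\,{\rm s}^{-1}$, and $\alpha^2=1.554\times10^8\,{\rm s}^{-3}$. The required $J=1.744\times10^8\,{\rm s}^{-3}$ is slightly less than the value \eqref{params}. Table\,\ref{tab:cmp} compares the two schemes, and in App.\,\ref{app:dp} we prove that $\xi^2<\xi^2_{\rm DP}$ at every frequency.

The ideal squeezed-variational interferometer \cite{KLMTV} with the same power and the half-bandwidth $d$ has $\xi^2_{\rm SV}=e^{-2r}\Omega^2(\Omega^2+d^2)/(4Jd)$. Therefore,
\begin{equation}
  \frac{\xi^2}{\xi^2_{\rm SV}}=\frac{Jd}{\kappa\alpha^2}\biggl(1-\frac{\Omega_0^2}{\Omega^2}\biggr)^2 .
\end{equation}
For the tuning \eqref{ex1}, the prefactor is $0.999$. Thus our scheme, which has no filter cavities, surpasses this benchmark too at all $\Omega\ge\Omega_0/\sqrt2$.

\section{Optical losses}\label{sec:loss}

Losses at the input only change the effective value of $e^{-2r}$ and do not affect the zero. A detection efficiency $\eta<1$ adds to $\hat b_s$ a white noise with the spectral density $\epsilon^2/2$, where $\epsilon^2=(1-\eta)/\eta$. It follows from Eq.\,\eqref{io} that
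\begin{equation}\label{xi_det}
  \xi^2=\frac{e^{-2r}|N(s)|^2+\epsilon^2|D(s)|^2}{4\kappa\alpha^2\Omega^2}\,.
\end{equation}
At the zero of $N$, we have $D=2\kappa R$ and $(s-\kappa)R=-\omega^2(s+\Gamma)$. Together with Eqs.\,\eqref{design}, the latter gives $|R|^2=\omega^2\Gamma W/\kappa$. The zero is thus filled up to the level
\begin{equation}\label{floor}
  \xi_0^2(\Omega_0)=\epsilon^2\,\frac{\Gamma W}{\Delta\Omega_0^2}\,,
\end{equation}
which does not depend on the squeezing.

This level grows as $\Omega_0$ decreases. For the 16\,Hz tuning \eqref{ex1}, it equals $7.0\epsilon^2$, so the advantage at the minimum survives only if $\epsilon^2\lesssim0.03$. Since the measured quadrature is fixed, $\epsilon$ can be reduced by a frequency-independent output amplifier \cite{Caves}. At higher $\Omega_0$, ordinary detection efficiency is sufficient, as the next example shows.

Internal losses also destroy the exact back action cancellation. We model them by an additional damping rate $\lambda$ of both modes and derive the exact spectrum \eqref{S_loss} in App.\,\ref{app:loss}. The residual back action is resonant at $\Omega_0$, and $\Gamma_0\gg\lambda$ is needed to suppress it. As an example, take $\epsilon^2=0.1$, $\lambda=2\,{\rm s}^{-1}$ (about 100\,ppm per round trip), and
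\begin{equation}\label{ex2}
  \Omega_0=300\,{\rm s}^{-1}\,,\quad\kappa=2400\,{\rm s}^{-1}\,,\quad
  \Gamma=94\,{\rm s}^{-1}\,,\quad\Gamma_0=60\,{\rm s}^{-1}\,.
\end{equation}
This tuning requires $J=1.747\times10^8\,{\rm s}^{-3}$ and gives $\xi^2=0.049$ at $\Omega_0$ (48\,Hz).

For comparison, the double-pass scheme with $\gamma=2\pi\times250\,{\rm s}^{-1}$ and the same lossless value of $C$ has $\xi^2_{\rm DP}\ge0.22$ at this frequency even without losses, see Eq.\,\eqref{tradeoff}. Position and speed meters without a spring obey the known bound $\xi^2\ge\epsilon e^{-r}$ for any power and any filter cavities \cite{DaKh}. Here it is equal to $0.16$.

\section{Tracking of chirp signals}\label{sec:track}

We return to time-dependent parameters and allow $\beta\ne0$. For a smooth function $g(t)$, define
\begin{subequations}\label{GUk}
\begin{gather}
  G=\dot g-\Gamma g\,,\qquad U=Wg+\dot G-\frac{\dot\rho}{\rho}G\,,\\
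  k_\pm=\frac{1}{\sqrt{2\kappa}\,\alpha}
   \biggl[\dot U+\Bigl(\pm\kappa-\frac{\dot\alpha}{\alpha}\Bigr)U+\omega^2G+\alpha\beta g\biggr] .
\end{gather}
\end{subequations}
By Eqs.\,\eqref{closed}, the terms with $\hat q$ and $\hat\Pi$ cancel in the derivative
\begin{equation}
  \frac{d}{dt}\biggl(\frac{U}{\alpha}\hat Y_1-\frac{G}{\rho}\hat q+g\hat\Pi\biggr)
  =\sqrt{2\kappa}\,k_-\hat Y_1+\sqrt{2\kappa}\,\frac{U}{\alpha}\hat a_s+gf\,.
\end{equation}
Note that $k_+-k_-=\sqrt{2\kappa}\,U/\alpha$. If $g$ vanishes outside a finite interval, then integration and Eq.\,\eqref{out} give
\begin{equation}\label{identity}
  -\int k_-\hat b_s\,dt=\int gf\,dt+\int k_+\hat a_s\,dt\,.
\end{equation}
The filtered photocurrent on the left estimates $\int gf\,dt$, regardless of the initial state of the mirror and the modes. With the detection loss included, and $\lambda=0$, its signal-to-noise ratio for real $g$ is exactly
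\begin{equation}\label{SNR}
  {\rm SNR}^2=\frac{2\bigl(\int gf\,dt\bigr)^2}{\int(e^{-2r}k_+^2+\epsilon^2k_-^2)\,dt}\,.
\end{equation}

We now choose the controls so that $k_+=0$ for a prescribed complex template $g=A(t)e^{i\phi(t)}$ on the interval $[0,T]$. The coefficients in Eqs.\,\eqref{GUk} are real, so $k_+$ then vanishes for ${\rm Re}(ge^{i\phi_0})$ with any initial phase $\phi_0$.

Let $\rho(t)$ and $\Gamma(t)$ be given. They determine $G$, $U$, and the power $J_1=J-\mu^2-\nu^2$ left for the first mode. The constraint \eqref{power} is satisfied by
\begin{equation}\label{law1}
  \alpha=\sqrt{\frac{J_1}{1+\tau^2}}\,,\qquad\beta=\tau\alpha\,,\qquad\omega=\frac{\alpha}{\rho}
\end{equation}
with any $\tau(t)$. The condition ${\rm Im}(U^*k_+)=0$ involves neither $\kappa$ nor $\dot\alpha$. It reduces to the quadratic equation $c_2\tau^2+c_1\tau+c_0=0$, where
\begin{equation}
  c_2=\frac{{\rm Im}(U^*\dot U)}{J_1}\,,\qquad c_1={\rm Im}(U^*g)\,,\qquad
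  c_0=c_2+\frac{{\rm Im}(U^*G)}{\Delta}\,.
\end{equation}
The condition ${\rm Re}(U^*k_+)=0$ then determines $\kappa$. We arrive at the control law
\begin{subequations}\label{law2}
\begin{gather}
  \tau=-\frac{2c_0}{c_1+\sqrt{c_1^2-4c_0c_2}}\,,\\
  \kappa=\frac{\dot\alpha}{\alpha}
    -\frac{{\rm Re}\bigl[U^*(\dot U+\omega^2G+\alpha\beta g)\bigr]}{|U|^2}\,.
\end{gather}
\end{subequations}
It is exact, and it is realizable provided that
\begin{equation}\label{adm}
  J_1>0\,,\qquad c_1>0\,,\qquad c_1^2>4c_0c_2\,,\qquad\kappa>0\,.
\end{equation}
To use Eq.\,\eqref{identity}, we multiply the template by a smooth window, equal to one except on two ramps at the ends of the interval. The input light then contributes noise only during these ramps.

In App.\,\ref{app:track}, we show that the conditions \eqref{adm} hold for every sufficiently slow chirp whose frequency stays within the range \eqref{range}. We also show that for a signal $f=F(t)\cos[\phi(t)+\phi_0]$ of this kind,
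\begin{equation}\label{envelope}
  {\rm SNR}^2=\int_0^T\frac{F^2\,dt}{2\dot\phi^2\,\xi_0^2(\dot\phi)}+O(1)\,,\qquad T\to\infty\,.
\end{equation}
The whole chirp is thus observed at the noise level \eqref{floor}, and no squeezing is needed for that. If $\epsilon=0$, then ${\rm SNR}^2$ grows at least as $T^2$, instead of the usual linear growth.

\section{Conclusion}\label{sec:concl}

Compared with the double-pass speed meter with an optical spring \cite{BaKh}, the scheme considered here offers the following improvements.

(i) The depth of the noise minimum is no longer tied to the high-frequency noise. Without losses, it is limited only by the chosen damping of the spring, and the noise can be lower at all frequencies, see Table\,\ref{tab:cmp}. With $\eta\approx0.9$ and 100\,ppm of internal loss, the noise at 48\,Hz is 20 times below the SQL and 3 times below the loss limit of meters without a spring, in spectral density.

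(ii) The spring is stable with a single carrier and passive optics. The core interferometer remains tuned to resonance, and all adjustments are made at the dark port.

(iii) Real-time tuning is described exactly. It brings no back action into the output, and the law \eqref{law1}, \eqref{law2} removes the input shot noise along a prescribed chirp.

These gains have a cost. The dark-port block is more complex than the polarization circulator, and its own losses add to $\lambda$, so the value used above is optimistic. At the lowest frequencies, the scheme is more vulnerable to the detection loss than the double-pass one. Like the latter, it assumes that the core optics treat both polarizations identically. Finally, the tracking law was derived without internal losses, and it requires the frequency evolution of the signal to be known in advance.

\appendix

\section{Limitations of the double-pass scheme}\label{app:dp}

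Denote $\mathcal K=4\gamma J/(\gamma^2+\Omega^2)^2$ and $v=e^{2r}\cos^2\zeta+e^{-2r}\sin^2\zeta$. In our units, the results of Ref.\,\cite{BaKh} read
\begin{subequations}\label{dp}
\begin{gather}
  S_{\rm sum}=|K-\Omega^2|^2S_{xx}+2{\rm Re}[(K-\Omega^2)S_{xF}]+S_{FF}\,,\label{dp_sum}\\
  K=\frac{\gamma J\sin2\psi}{(\gamma-i\Omega)^2}\,,\qquad
  S_{xx}=\frac{v}{2\mathcal K(\gamma^2\cos^2\psi\cos^2\zeta+\Omega^2\sin^2\psi\sin^2\zeta)}\,,\\
  S_{xF}=-\frac12\,\frac{\gamma e^{-2r}\cos\psi\sin\zeta-i\Omega e^{2r}\sin\psi\cos\zeta}
    {\gamma\cos\psi\cos\zeta+i\Omega\sin\psi\sin\zeta}\,,
\end{gather}
\end{subequations}
with $S_{xx}S_{FF}-|S_{xF}|^2=1/4$. Completing the square, we find
\begin{equation}
  S_{\rm sum}=S_{xx}\biggl|K-\Omega^2+\frac{S_{xF}^*}{S_{xx}}\biggr|^2+\frac{1}{4S_{xx}}\,.
\end{equation}
Both $K$ and $S_{xF}/S_{xx}$ have the imaginary part $\mathcal K\gamma\Omega\sin\psi\cos\psi$, which therefore cancels. Hence
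\begin{subequations}\label{dp_exact}
\begin{gather}
  \xi^2_{\rm DP}=\frac{(1-z)^2}{2\sigma}+\frac{\sigma}{2}\,,\qquad\sigma=\frac{1}{2\Omega^2S_{xx}}\,,\\
  z=\frac{\mathcal K}{\Omega^2}\biggl[\frac{\gamma^2-\Omega^2}{4}\sin2\psi
   +\frac{\sin2\zeta}{2v}(\Omega^2e^{2r}\sin^2\psi-\gamma^2e^{-2r}\cos^2\psi)\biggr] .
\end{gather}
\end{subequations}
The limit $\Omega\to\infty$ gives $C=v/(8\gamma J\sin^2\psi\sin^2\zeta)$. Together with $\xi^2_{\rm DP}\ge\sigma/2\ge\mathcal K\sin^2\psi\sin^2\zeta/(2v)$, this proves Eq.\,\eqref{tradeoff}.

Filter cavities change the spectral densities, but they preserve $K$ and the inequality $S_{xx}S_{FF}-|S_{xF}|^2\ge1/4$ \cite{DaKh}. Completing the square in Eq.\,\eqref{dp_sum} with respect to $S_{FF}$ instead of $S_{xx}$ gives
\begin{equation}
  S_{\rm sum}\ge\frac{|K-\Omega^2|^2}{4S_{FF}}\,.
\end{equation}
If $\Omega\ne0$, then either $K=0$ or ${\rm Im}\,K\ne0$, so the right-hand side is positive for any finite squeezing. The same argument applies to the interferometer with a detuning $\delta$, where $K=J\delta/[(\gamma-i\Omega)^2+\delta^2]$.

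The characteristic equation of the double-pass scheme is $s^2(s+\gamma)^2+k=0$, where $k=\gamma J\sin2\psi$. For $k<0$, it has a positive root. For $k>0$, it has the root $s=-\gamma/2+(\gamma^2/4+i\sqrt k)^{1/2}$ with a positive real part.

Finally, we compare the tunings \eqref{dp_tuning} and \eqref{ex1}. In terms of $u=\Omega^2/\gamma^2$, Eqs.\,\eqref{dp_exact} and \eqref{main} give
\begin{subequations}
\begin{gather}
  \sigma=\frac{0.4743\,(1+2.94\times10^{-5}/u)}{(1+u)^2}\,,\qquad
  z=\frac{0.3399+0.002688/u}{(1+u)^2}\,,\\
  \xi^2=1.020\,(u+1.849)\,\frac{(u-u_0)^2}{u}\,,\qquad u_0=0.004053\,.
\end{gather}
\end{subequations}
There are three cases, and in each the margin exceeds the rounding errors.

For $u\ge0.05$,
\[
  \xi^2_{\rm DP}\ge\frac{1-2z}{2\sigma}\ge1.05(u^2+2u+0.2)>1.03\,u(u+1.85)>\xi^2\,.
\]
For $1.5\times10^{-4}\le u\le0.05$, we have $\xi^2_{\rm DP}\ge\sigma/2>0.21$. The function $(u-u_0)^2/u$ is convex and is below $0.102$ at both ends of this interval, so $\xi^2<0.20$.

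For $u\le1.5\times10^{-4}$, we have $z-1>0.0025/u$ and $\sigma<8.6\times10^{-5}/u$. Hence $\xi^2_{\rm DP}>0.03/u$, whereas $\xi^2<4\times10^{-5}/u$.

\section{The dark-port network}\label{app:net}

Let $\mathbf A$ be the column of the annihilation operators of the two polarization modes, in the basis where the carrier is $\mathbf e=(\sqrt J,0)^{\sf T}$. Let $\mathbf a$ and $\mathbf b$ be the fields entering and leaving the core interferometer. Then
\begin{equation}\label{core}
  \dot{\mathbf A}=-\gamma\mathbf A+\sqrt{2\gamma}\,\mathbf a+\frac{i\mathbf e\hat x}{\sqrt2}\,,\qquad
  \mathbf b=-\mathbf a+\sqrt{2\gamma}\,\mathbf A\,,
\end{equation}
and the radiation pressure force is $(\mathbf e^\dagger\mathbf A+{\rm h.c.})/\sqrt2$. Define
\begin{equation}
  \mathsf V=\frac{1}{\sqrt J}\begin{pmatrix}\alpha+i\beta&-\mu+i\nu\\ \mu+i\nu&\alpha-i\beta\end{pmatrix},\qquad
  \mathsf M=\mathsf V^\dagger\begin{pmatrix}\kappa&-\omega\\ \omega&-i\Delta\end{pmatrix}\mathsf V
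    +\mathsf V^\dagger\dot{\mathsf V}\,,
\end{equation}
and $\mathbf n=\mathsf V^\dagger(1,0)^{\sf T}$. By Eq.\,\eqref{power}, $\mathsf V$ is unitary. Hence $\mathsf M+\mathsf M^\dagger=2\kappa\mathbf n\mathbf n^\dagger$, and $\gamma+\mathsf M$ is invertible.

The network maps $\mathbf b$ and the external input $a$ to $\mathbf a$ and the external output $b$ according to
\begin{equation}\label{network}
  \mathbf a=(\gamma+\mathsf M)^{-1}\bigl[(\gamma-\mathsf M)\mathbf b+2\sqrt{\gamma\kappa}\,\mathbf na\bigr]\,,\qquad
  b=-a+\sqrt{\frac{\kappa}{\gamma}}\,\mathbf n^\dagger(\mathbf a+\mathbf b)\,.
\end{equation}
This map is instantaneous. To check that it is unitary, rewrite the first equation as
\begin{equation}\label{network2}
  \gamma(\mathbf a-\mathbf b)=-\mathsf M(\mathbf a+\mathbf b)+2\sqrt{\gamma\kappa}\,\mathbf na\,,
\end{equation}
and denote $y=\sqrt{\kappa/\gamma}\,\mathbf n^\dagger(\mathbf a+\mathbf b)$. For any complex amplitudes,
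\[
  |\mathbf a|^2-|\mathbf b|^2={\rm Re}[(\mathbf a+\mathbf b)^\dagger(\mathbf a-\mathbf b)]
  =-|y|^2+2{\rm Re}(y^*a)=|a|^2-|b|^2\,,
\]
which is the required conservation of the photon flux.

Equations \eqref{core}, \eqref{network}, and \eqref{network2} give
\begin{equation}
  \dot{\mathbf A}=-\mathsf M\mathbf A+\sqrt{2\kappa}\,\mathbf na+\frac{i\mathbf e\hat x}{\sqrt2}\,,\qquad
  b=-a+\sqrt{2\kappa}\,\mathbf n^\dagger\mathbf A\,.
\end{equation}
Setting $(\mathsf V\mathbf A)_j=(\hat X_j+i\hat Y_j)/\sqrt2$ and $a=(\hat a_c+i\hat a_s)/\sqrt2$, we obtain Eqs.\,\eqref{eom} and \eqref{out}.

\section{Solvability of the power constraint}\label{app:exist}

Use the units in which $\kappa=1$. The conditions \eqref{range} then imply $\Omega_0<1$ and $\Omega_0^3/\sqrt2<J<1$. For $0<\Gamma<1$, all three quantities \eqref{design} are positive. The power required by Eq.\,\eqref{xi_gen} is
\begin{equation}
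  J_{\rm req}(\Gamma)=\frac{P}{(1+\Gamma)^{3/2}Q^{1/2}}\,,
\end{equation}
where
\begin{subequations}
\begin{gather}
  P=\Gamma^3+(2\Gamma+2\Gamma^2+\Gamma^3-\Gamma^4)\Omega_0^2+(1+2\Gamma)\Omega_0^4\,,\\
  Q=\Gamma^2-\Gamma^3+2\Omega_0^2\,.
\end{gather}
\end{subequations}
At the ends of the interval,
\begin{equation}
  J_{\rm req}(0)=\frac{\Omega_0^3}{\sqrt2}<J\,,\qquad
  J_{\rm req}(1)=\frac{(1+\Omega_0^2)(1+3\Omega_0^2)}{4\Omega_0}\ge1>J\,.
\end{equation}
Differentiation gives
\begin{multline}
  2(1+\Gamma)PQ\,\frac{\partial\ln J_{\rm req}}{\partial\Gamma}
  =2\Gamma^4(2-\Gamma)+2\Gamma^2(6+3\Gamma+4\Gamma^2-2\Gamma^3+\Gamma^4+\Gamma^5)\Omega_0^2\\
  +(8+10\Gamma+14\Gamma^2-8\Gamma^3-2\Gamma^4)\Omega_0^4+(2-4\Gamma)\Omega_0^6\,.
\end{multline}
The first two terms are positive, the third is at least $8\Omega_0^4$, and the fourth is at least $-2\Omega_0^4$. The derivative is therefore positive, and the equation $J_{\rm req}=J$ has exactly one root in $(0,1)$. By the implicit function theorem, this root depends smoothly on $\Omega_0$ and continues to a solution of Eqs.\,\eqref{match} with the same $J$ for small $\Gamma_0>0$.

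\section{Internal losses}\label{app:loss}

Consider the stationary case with $\beta=0$. The losses add the damping $\lambda$ and independent vacuum noises $\hat n_1,\dots,\hat n_4$, each with the spectral density $\lambda$, to the first four of Eqs.\,\eqref{eom}. Denote $s_\lambda=s+\lambda$. We multiply these four equations by weights $w_1,\dots,w_4$ and add them to the fifth one. The variables $\hat X_1$, $\hat X_2$, $\hat Y_2$, and $\hat x$ drop out if
\begin{subequations}
\begin{align}
  (s_\lambda+\kappa)w_1+\omega w_3&=\alpha\,,\\
  -\omega w_1+s_\lambda w_3-\Delta w_4&=\mu\,,\\
  -\omega w_2+\Delta w_3+s_\lambda w_4&=\nu\,,\\
  \alpha w_2-\nu w_3+\mu w_4&=s^2\,.
\end{align}
\end{subequations}
Put $w_1=-\alpha\theta$. With Eqs.\,\eqref{cond}, the first three conditions give
\begin{subequations}
\begin{align}
  w_3&=\rho[1+\theta(s_\lambda+\kappa)]\,,\\
  \rho w_4&=s_\lambda+\Gamma+\theta[s_\lambda(s_\lambda+\kappa)+\omega^2]\,,\\
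  \alpha w_2&=R(s_\lambda)+\theta[(s_\lambda^2+\Delta^2)(s_\lambda+\kappa)+\omega^2s_\lambda]\,.
\end{align}
\end{subequations}
The fourth one becomes $s_\lambda^2-\theta N(-s_\lambda)=s^2$, so
\begin{equation}
  \theta=\frac{\lambda(2s+\lambda)}{N(-s_\lambda)}\,.
\end{equation}
With $Z=(s_\lambda+\kappa)w_2+\omega w_4$, the sum of the equations is
\begin{equation}
  Z\hat Y_1=f+\sqrt{2\kappa}\,(w_1\hat a_c+w_2\hat a_s)+\sum_jw_j\hat n_j\,.
\end{equation}
Using Eq.\,\eqref{out} and adding the detection noise, we obtain
\begin{equation}\label{S_loss}
  \Omega^2\xi^2=\kappa|w_1|^2e^{2r}+\frac{|Z-2\kappa w_2|^2}{4\kappa}e^{-2r}
   +\frac{\epsilon^2|Z|^2}{4\kappa}+\lambda\sum_{j=1}^4|w_j|^2\,.
\end{equation}
For $\lambda=0$, this reduces to Eq.\,\eqref{xi_det}.

For the tuning \eqref{ex2}, Eqs.\,\eqref{match} give $W=9.802\times10^4\,{\rm s}^{-2}$ and $\omega^2=3.523\times10^5\,{\rm s}^{-2}$. Then $\Delta=432.7\,{\rm s}^{-1}$ and $\alpha^2=1.524\times10^8\,{\rm s}^{-3}$. At $\Omega=\Omega_0$, we have $|\theta|^2=7.59\times10^{-10}\,{\rm s}^2$. The four terms of Eq.\,\eqref{S_loss} contribute $0.012$, $0.003$, $0.021$, and $0.013$ to $\xi^2$.

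\section{Slow chirps}\label{app:track}

Let $\dot\phi$ and $F>0$ be fixed smooth functions of $t/T\in[0,1]$. Suppose that $\Omega_0=\dot\phi$ satisfies the conditions \eqref{range} for some constant $\kappa=\kappa_0$. We mark by a bar the stationary solution \eqref{design} for the instantaneous frequency; it is smooth by App.\,\ref{app:exist}. Choose
\begin{equation}
  \Gamma=\bar\Gamma\,,\qquad\rho=\sqrt{\bar\Delta}\,,\qquad A=\frac{F\bar\Delta}{\bar\Gamma\bar W}\,.
\end{equation}
The quantities $J_1$, $G/g$, $U/g$, and $\dot U/g$ are smooth functions of $t/T$ and $1/T$. At $1/T=0$, they are equal to
\[
  \bar\alpha^2\,,\qquad i\dot\phi-\bar\Gamma\,,\qquad\bar R(-i\dot\phi)\,,\qquad i\dot\phi\,\bar R(-i\dot\phi)\,,
\]
respectively. In this limit, the values $\tau=0$ and $\kappa=\kappa_0$ give $k_+\propto\bar N(-i\dot\phi)=0$. Hence $c_0=0$, while $c_1=\bar\Gamma\dot\phi A^2>0$. It follows from Eqs.\,\eqref{law2} that
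\begin{equation}
  \tau=O(1/T)\,,\qquad\kappa=\kappa_0+O(1/T)
\end{equation}
uniformly in $t$, and the conditions \eqref{adm} hold for all sufficiently large $T$.

Now use the weight $h(t)A\cos(\phi+\phi_0)$ in Eq.\,\eqref{SNR}, where the window $h$ has ramps of a fixed duration. The ramps contribute $O(1)$ to each integral. So do the terms oscillating as $e^{\pm2i\phi}$, as integration by parts shows. Between the ramps, $k_+=0$ and $k_-=-\sqrt{2\kappa}\,U/\alpha$. According to Sec.\,\ref{sec:loss}, $\kappa_0|\bar R|^2/\bar\alpha^2=\bar\Gamma\bar W/\bar\Delta$. Therefore,
\begin{equation}
  {\rm SNR}^2=\frac{[I+O(1)]^2}{\epsilon^2I+O(1)}\,,\qquad
  I=\int_0^T\frac{F^2\bar\Delta}{2\bar\Gamma\bar W}\,dt\propto T\,.
\end{equation}
For $\epsilon>0$, this is Eq.\,\eqref{envelope}. For $\epsilon=0$, the denominator is bounded, and ${\rm SNR}^2$ grows at least as $T^2$.

\end{document}
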